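\documentclass{llncs}
\usepackage{amsmath,amssymb}
\spnewtheorem{verificationproblem}{Verification Problem}{\bfseries}{\rmfamily}
\newcommand{\G}{\mathcal{G}}
\newcommand{\NT}{\mathcal{N}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\Pol}{\mathcal{C}}
\newcommand{\Fe}{\mathbf{F}_{\varepsilon_0}}
\newcommand{\snd}[1]{{!}\mathit{#1}}
\newcommand{\rcv}[1]{{?}\mathit{#1}}
\newcommand{\loan}[1]{\langle #1\rangle}

\begin{document}

\title{Safety Verification of Asynchronous Pushdown Systems with Sustainable Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study program-point coverability for pushdown processes that are spawned dynamically and communicate through unordered buffers. Kochems and Ong showed that the problem is decidable if every call stack holds boundedly many frames that may receive a message. We determine how far this restriction can be relaxed. Call a sequence of actions \emph{sustainable} if some cyclic rotation of it can be executed from empty buffers without outside help. We prove that coverability is decidable whenever the repeatable segments of the call stacks perform only sustainable sequences. A stack may then hold arbitrarily many frames that receive, for instance to take a lock or to join a child process. The condition is exact: admitting the repetitions of any one unsustainable sequence of sends and receives makes coverability undecidable. For the new class, with the shape of the stacks given, the problem is $\Fe$-complete. Under the original restriction it is \textsc{Tower}-complete.
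\end{abstract}

\section{Introduction}

Many concurrent programs combine recursive procedures with asynchronous message passing. They can be modelled by \emph{asynchronously communicating pushdown systems} (ACPS), whose processes are created dynamically and exchange messages through unbounded, unordered buffers. Safety properties of such systems are expressed as coverability questions. These are undecidable in general~\cite{Ram}, so the call stacks have to be restricted. Kochems and Ong~\cite{KO13} proved that coverability is decidable under the \emph{shaped stack} constraint: a stack may grow without bound, but only a fixed number of its frames may be able to receive a message. They later showed that the problem is \textsc{Tower}-complete~\cite{KO14}.

Must the number of receiving frames be bounded? We show that it need not be, and we determine which behaviours may be allowed to pile up. Suppose that a stack contains many copies of a frame that performs the action sequence $x$. If some rotation of $x$ can run from empty buffers, then the process can execute additional copies of the frame at the corresponding point without disturbing any other process. A taller stack can therefore imitate a shorter one. If no rotation of $x$ can run from empty buffers, then another process can force the frames to be executed at its own pace, and two such stacks simulate a counter machine.

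The main step towards decidability turns this property of periodic stacks into a property of all stacks. We show that the frames can be ranked so that each frame absorbs the stack segments of lower rank. This links ACPS to the priority channel systems of Haase, Schmitz and Schnoebelen~\cite{HSS}, with reductions in both directions.

\begin{example}\label{ex:walk}
Suppose that any number of workers run the following Erlang-like code. The locks \texttt{db} and \texttt{log} are messages, and \texttt{(*)} is a non-deterministic choice.
\begin{verbatim}
walk() ->                   commit() ->
  case (*) of                 receive db, ?label("critical"),
    true  -> ok;              case (*) of
    false -> walk(),            true  -> receive log, send log;
             commit()           false -> ok
  end.                        end, send db.
\end{verbatim}
Each recursive call leaves a call to \texttt{commit} on the stack, and each of these calls receives. The program therefore does not have shaped stacks. Our results apply to it, and decide whether two workers can be at the critical label together.
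\end{example}

\paragraph{Results.}
We introduce ACPS with \emph{sustainable stacks}, which include those with shaped stacks, and prove the following.
\begin{enumerate}
\item Program-point coverability is decidable for this class. When the shape of the stacks is part of the input, it is $\Fe$-complete (Theorems~\ref{thm:main} and~\ref{thm:hard}). The upper bound also covers frames that receive with a timeout.
\item Among all constraints that prescribe which sequences of sends and receives a repeatable stack segment may perform, sustainability is the unique weakest one with decidable coverability (Theorem~\ref{thm:dich}).
\item Decidability is lost if a single process is exempted from the constraint, or if coverability is replaced by reachability (Proposition~\ref{prop:limits}).
\end{enumerate}

\paragraph{Outline.}
Section~\ref{sec:acps} fixes the model and Section~\ref{sec:sust} defines sustainable stacks. Section~\ref{sec:pcs} gives the decision procedure and the matching lower bound. Section~\ref{sec:limits} contains the undecidability results, and Section~\ref{sec:related} discusses related work. Full proofs are in the appendix.

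\paragraph{Notation.}
The empty word is $\epsilon$. A \emph{rotation} of a word $x$ is a word $x''x'$ with $x=x'x''$. Multiset union is written $\oplus$. The class $\Fe$ is the fast-growing complexity class of level $\varepsilon_0$~\cite{Sch}. Problems that are hard for it are not primitive recursive.

\section{Asynchronously Communicating Pushdown Systems}\label{sec:acps}

Following~\cite{KO13}, we describe processes by grammars. Since buffers are unordered, the name of a channel can be made part of the message, so one buffer suffices. Given finite sets $\mathit{Msg}$ of messages, $\mathit{Lab}$ of labels and $\NT$ of non-terminals, the \emph{actions} are
\[
\Sigma:=\mathit{Lab}\cup\{\snd m,\rcv m\mid m\in\mathit{Msg}\}\cup\{\nu X\mid X\in\NT\}.
\]
The elements of $V:=\Sigma\cup\NT$ are called \emph{frames}.

\begin{definition}
An \emph{ACPS} is a context-free grammar $\G$ with terminals $\Sigma$, non-terminals $\NT$, a start symbol $X_0$, and finitely many rules $A\to\alpha$ with $\alpha\in V^*$. We write $L(\alpha)\subseteq\Sigma^*$ for the set of action words derivable from $\alpha$.
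\end{definition}

\subsection{Standard Semantics}

A \emph{process} is a non-empty word over $V$, with the top of the stack on the left. A \emph{configuration} $\Pi\lhd\Gamma$ consists of a multiset $\Pi$ of processes and a multiset $\Gamma$ of messages. The start configuration is $X_0\lhd\emptyset$, and the steps are
\begin{align*}
A\gamma\parallel\Pi\lhd\Gamma&\;\to\;\alpha\gamma\parallel\Pi\lhd\Gamma &&\text{for a rule }A\to\alpha,\\
l\gamma\parallel\Pi\lhd\Gamma&\;\to\;\gamma\parallel\Pi\lhd\Gamma &&\text{for a label }l,\\
(\snd m)\gamma\parallel\Pi\lhd\Gamma&\;\to\;\gamma\parallel\Pi\lhd\Gamma\oplus[m],\\
(\rcv m)\gamma\parallel\Pi\lhd\Gamma\oplus[m]&\;\to\;\gamma\parallel\Pi\lhd\Gamma,\\
(\nu X)\gamma\parallel\Pi\lhd\Gamma&\;\to\;\gamma\parallel X\parallel\Pi\lhd\Gamma.
\end{align*}
A process that becomes empty \emph{terminates} and is removed.

\subsection{Program-Point Coverability}

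A configuration \emph{covers} the labels $l_1,\dots,l_n$ if it has the form $l_1\gamma_1\parallel\dots\parallel l_n\gamma_n\parallel\Pi\lhd\Gamma$.

\begin{verificationproblem}[Program-Point Coverability]
Given an ACPS $\G$ and labels $l_1,\dots,l_n$, does some reachable configuration cover them?
\end{verificationproblem}

A frame is \emph{commutative} if no word over $V$ derived from it contains a receive. An ACPS has \emph{$k$-shaped stacks} if every process in a reachable configuration contains at most $k$ non-commutative frames.

The theorem of~\cite{KO13} is stated for \emph{partially commutative} systems (APCPS), in which adjacent commutative frames may also be swapped. This makes no difference to decidability, as was observed in~\cite{KO14}. We include a proof for our definitions.

\begin{proposition}\label{prop:comm}
Program-point coverability for APCPS with shaped stacks reduces to the same problem for ACPS with shaped stacks.
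\end{proposition}

\section{ACPS with Sustainable Stacks}\label{sec:sust}

\begin{definition}
A word $x\in\Sigma^*$ is \emph{free} if it is empty, or if the configuration $x\lhd\emptyset$ has a run in which the process $x$ terminates. It is \emph{sustainable} if one of its rotations is free.
\end{definition}

Processes spawned by $x$ may take part in this run. Let $x^\flat$ be $x$ with its labels and spawns erased. The following facts are immediate.
\begin{description}
\item[(F1)] Prefixes and concatenations of free words are free.
\item[(F2)] If $x^\flat$ is free, then so is $x$. A word of sends and receives is free if and only if each prefix contains, for every $m$, at least as many $\snd m$ as $\rcv m$.
\item[(F3)] Rotation preserves sustainability. For $n\ge1$, the word $x^n$ is sustainable if and only if $x$ is. This follows from (F1), since the rotations of $x^n$ are the $n$th powers of the rotations of $x$.
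\end{description}
For example, $\rcv a\,\rcv b\,\snd b\,\snd a$ is sustainable. The words $\rcv a$ and $\rcv a\,\snd a\,\rcv b\,\snd b$ are not. Neither is $\rcv a\,\snd a\,\snd a\,\rcv b\,\snd b\,\snd b$, although it sends more of each message than it receives.

\begin{definition}
A \emph{shape} is a regular language $\Sh\subseteq V^*$. An ACPS \emph{has shape} $\Sh$ if every process in a reachable configuration belongs to $\Sh$. A \emph{loop} of $\Sh$ is a non-empty word $\beta$ such that $\alpha\beta^*\gamma\subseteq\Sh$ for some $\alpha,\gamma$.

The shape is \emph{sustainable} if, for every loop $\beta$, all words of $L(\beta)$ are sustainable. An ACPS has \emph{sustainable stacks} if it has a sustainable shape.
\end{definition}

The words with at most $k$ non-commutative frames form a shape. Its loops derive no receives, so it is sustainable. Shaped stacks are thus the special case in which loops never receive.

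Like the constraint of~\cite{KO13}, ours is semantic. It follows from a condition on the recursive calls alone.

\begin{proposition}\label{prop:syn}
Suppose that, whenever a non-terminal $A$ derives $\alpha A\beta$ in one or more steps, all words of $L(\beta)$ are sustainable. Then $\G$ has sustainable stacks.
\end{proposition}

\begin{example}
In Example~\ref{ex:walk} the recursion leaves behind products of the words $\rcv{db}\;l\;\snd{db}$ and $\rcv{db}\;l\;\rcv{log}\;\snd{log}\;\snd{db}$. Rotate such a product to begin just after a $\rcv{log}$, or just after a $\rcv{db}$ if there is no $\rcv{log}$. The result is free, so Proposition~\ref{prop:syn} applies. The same argument handles any chain of locks in which each lock is taken only while the previous one is held.

Fork and join is also covered: $\nu W\,\rcv{done}$ is free if $W$ can send $\mathit{done}$ unaided.
\end{example}

\section{Sustainable Stacks and Priority Channel Systems}\label{sec:pcs}

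A \emph{priority channel system} (PCS)~\cite{HSS} is a finite automaton that writes to and reads from finitely many FIFO channels over a finite, linearly ordered alphabet. At any time, a factor $ab$ of a channel with $a\le b$ may be replaced by $b$; the letter $a$ is then \emph{superseded}. Write $u\sqsubseteq v$ if $u$ results from $v$ by superseding steps. We use two results of~\cite{HSS}.
\begin{description}
\item[(P1)] $a_1\cdots a_\ell\sqsubseteq v$ if and only if $v=z_1a_1\cdots z_\ell a_\ell$, where every letter of $z_i$ is at most $a_i$.
\item[(P2)] Deciding whether a PCS, started with empty channels, can reach a given control state is $\Fe$-complete.\footnote{A target configuration reduces to a target state: write a fresh letter of lowest priority to each channel, then read the target contents followed by that letter.}
\end{description}

\subsection{An Ordering on Call Stacks}

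Fix a complete deterministic automaton for a shape $\Sh$ that reads stacks from right to left. Let $q(\gamma)$ be the state reached on $\gamma$. The \emph{annotation} of $X_1\cdots X_n$ is the word $e_1\cdots e_n$ with $e_i=(X_i,q(X_{i+1}\cdots X_n))$. Let $E$ be the finite set of pairs that occur in annotations of words of $\Sh$.

We regard $(X,q(\gamma))\in E$ as an \emph{edge} with label $X$ from $q(X\gamma)$ to $q(\gamma)$. Annotations of words of $\Sh$ are then paths, and the label of every non-empty closed path is a loop of $\Sh$.

\begin{definition}
A frame $X$ \emph{absorbs} $\beta\in V^*$ if for every $x\in L(X)$ there are a factorisation $x=x'x''$ and a free word $y$ with $x'yx''\in L(X\beta X)$.

A \emph{ranking} is a linear order on $E$. It is \emph{absorbing} if, for every path $e\pi e$ in which all edges of $\pi$ are at most $e$, the label of $e$ absorbs the label of $\pi$. An ACPS has \emph{absorbing stacks} if it has a shape with an automaton that admits an absorbing ranking.
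\end{definition}

\begin{lemma}[Ranking]\label{lem:rank}
If $\Sh$ is sustainable, then every such automaton for $\Sh$ admits an absorbing ranking.
\end{lemma}

Absorption is the more general notion, because the taller stack may choose how to execute its additional frames. Suppose, for instance, that every frame occurring in a loop has at least one free word in its language, as when every receive has a timeout. Then every ranking is absorbing: take $x'=x$ and a free $y\in L(\beta X)$.

Fix a ranking. A \emph{contraction} replaces a process $\alpha X\beta X\gamma\in\Sh$ by $\alpha X\gamma$, provided that the factor $X\beta X$ is annotated by a path $e\pi e$ with all edges of $\pi$ at most $e$. Since $q(\beta X\gamma)=q(\gamma)$, the effect on the annotation is to replace $e\pi e$ by $e$. Write $c\preceq c'$ if the configuration $c$ is obtained from $c'$ by contractions and by deleting processes and messages.

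Call a configuration \emph{bad} if it covers the given labels or contains a process outside $\Sh$.

\begin{lemma}[Monotonicity]\label{lem:mono}
Let the ranking be absorbing. If $c\preceq c'$ and $c$ can reach a bad configuration, then so can $c'$.
\end{lemma}

\subsection{The Decision Procedure}

We store a configuration on a priority channel, in such a way that every undetected superseding step amounts to a descent in $\preceq$.

\begin{lemma}[Simulation]\label{lem:sim}
From $\G$, the labels, an automaton for $\Sh$ and any ranking, one can construct in elementary time a PCS $\mathcal P$ with an accepting state such that:
\begin{enumerate}
\item[(a)] if $\G$ can reach a bad configuration, then $\mathcal P$ can accept;
\item[(b)] if the ranking is absorbing and $\mathcal P$ can accept, then $\G$ can reach a bad configuration.
\end{enumerate}
\end{lemma}

Part (a) has no hypothesis. The algorithm therefore never needs to recognise an absorbing ranking, or even to be told the shape.

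\begin{theorem}\label{thm:main}
Program-point coverability is decidable for ACPS with absorbing stacks, and in particular for ACPS with sustainable stacks. The algorithm needs only $\G$ and the labels. If an automaton witnessing the hypothesis is part of the input, then the problem is in $\Fe$.
\end{theorem}

By Proposition~\ref{prop:comm}, this contains the main theorem of~\cite{KO13}.

\subsection{A Matching Lower Bound}

Conversely, two sustainable stacks can simulate a priority channel. A letter of priority $p$ is stored as a frame that takes and returns $p$ permits of a semaphore. While $p$ permits are on offer, frames of priority at most $p$ can be executed unobserved.

\begin{theorem}\label{thm:hard}
Program-point coverability is $\Fe$-hard for ACPS given with a sustainable shape. It is therefore $\Fe$-complete.
\end{theorem}

The problem for shaped stacks is in \textsc{Tower}~\cite{KO14}. Hence there is no primitive recursive reduction from sustainable stacks to shaped stacks.

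\section{The Limits of Decidability}\label{sec:limits}

A \emph{policy} is a set $\Pol$ of words of sends and receives, over a countable supply of messages, that is closed under positive powers. An ACPS is \emph{$\Pol$-shaped} if it has a shape such that $x^\flat\in\Pol$ for every loop $\beta$ and every $x\in L(\beta)$. Closure under powers is harmless, because powers of loops are loops. Systems with shaped stacks obey the policy of all words without receives.

\begin{theorem}[Dichotomy]\label{thm:dich}
Let $\Pol$ be a policy. Program-point coverability is decidable for $\Pol$-shaped ACPS if and only if every word of $\Pol$ is sustainable.

More precisely, for each unsustainable word $w$ of sends and receives, the problem is undecidable for systems with three processes and a given shape whose loops derive only powers of $w$.
\end{theorem}

For example, if pending calls may take two locks one after the other, rather than one inside the other, then coverability is undecidable. Theorem~\ref{thm:main} also fails to extend in two further directions.

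\begin{proposition}\label{prop:limits}
\begin{enumerate}
\item[(i)] Reachability of a given configuration is undecidable for ACPS with sustainable stacks.
\item[(ii)] Program-point coverability is undecidable if one process is unrestricted and all others have a sustainable shape.
\end{enumerate}
\end{proposition}

\section{Related Work and Discussion}\label{sec:related}

\paragraph{Asynchronous Programs and Shaped Stacks.}
Safety is decidable for asynchronous programs, whose processes receive only on an empty stack~\cite{SV,GM}. Shaped stacks~\cite{KO13} relax this condition by summarising commutative frames as multisets. The closest earlier result is the \textsc{Tower}-completeness theorem of~\cite{KO14}, which concerns the same class. Multiset summaries do not apply to our stacks, because the order of receiving frames is observable.

\paragraph{Lossy Stacks and Locks.}
Czerwi\'nski, Hofman and Lasota~\cite{CHL} decide reachability for multi-pushdown automata in which every stack symbol can disappear without a change of control state. Our treatment of timeouts is the analogue of their argument. In a sustainable shape a frame need not be removable on its own: it may be removable only in the presence of a frame of higher rank. Kahlon, Ivan\v{c}i\'c and Gupta~\cite{KIG} analyse threads that interact solely through nested locks. We need a stricter locking discipline on loops, but allow unrestricted message passing in the boundedly many other frames.

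\paragraph{Priority Channels and Insertion Orders.}
Both of our complexity bounds rest on the results of Haase, Schmitz and Schnoebelen~\cite{HSS}, whose priority embedding supplies the underlying well-quasi-order. Orders generated by inserting factors into words were studied by Ehrenfeucht, Haussler and Rozenberg~\cite{EHR} and by Bucher, Ehrenfeucht and Haussler~\cite{BEH}, who characterise well-quasi-ordering by unavoidability; see also~\cite{KK}. Lemma~\ref{lem:rank} is in that spirit. Proposition~\ref{prop:limits} uses the familiar device of checking at the end of a run that lossy counters have lost nothing~\cite{Mayr}.

\subsubsection*{Future Directions and Conclusion.}
We have found the exact boundary of decidable coverability for constraints on the communication of repeatable stack segments, and the complexity of the largest decidable class. Two questions are not settled here.

First, Theorem~\ref{thm:dich} classifies policies, which bound what a segment \emph{may} do. For a fixed library of non-deterministic procedures, absorption is sufficient for decidability, but we do not prove it necessary.

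Second, we do not know whether the two problems of Proposition~\ref{prop:limits} are decidable for the original shaped stacks. The second of them includes coverability for pushdown vector addition systems, for which a decision procedure was given only recently~\cite{GKM}.

\begin{thebibliography}{16}
\bibitem{BEH} W.~Bucher, A.~Ehrenfeucht, and D.~Haussler. On total regulators generated by derivation relations. \emph{Theor. Comput. Sci.}, 40, 1985.
\bibitem{CHL} W.~Czerwi\'nski, P.~Hofman, and S.~Lasota. Reachability problem for weak multi-pushdown automata. \emph{Log. Methods Comput. Sci.}, 9(3:13), 2013.
\bibitem{EHR} A.~Ehrenfeucht, D.~Haussler, and G.~Rozenberg. On regularity of context-free languages. \emph{Theor. Comput. Sci.}, 27, 1983.
\bibitem{GM} P.~Ganty and R.~Majumdar. Algorithmic verification of asynchronous programs. \emph{ACM Trans. Program. Lang. Syst.}, 34(1), 2012.
\bibitem{GKM} R.~Guttenberg, E.~Keskin, and R.~Meyer. PVASS reachability is decidable. arXiv:2504.05015, 2025.
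\bibitem{HSS} C.~Haase, S.~Schmitz, and Ph.~Schnoebelen. The power of priority channel systems. \emph{Log. Methods Comput. Sci.}, 10(4:4), 2014.
\bibitem{KIG} V.~Kahlon, F.~Ivan\v{c}i\'c, and A.~Gupta. Reasoning about threads communicating via locks. In \emph{CAV}, 2005.
\bibitem{KK} O.~Kl\'ima and J.~Kolegar. Well quasi-orders arising from finite ordered semigroups. arXiv:2203.06535, 2022.
\bibitem{KO13} J.~Kochems and C.-H.~L. Ong. Safety verification of asynchronous pushdown systems with shaped stacks. In \emph{CONCUR}, 2013. arXiv:1401.6325.
\bibitem{KO14} J.~Kochems and C.-H.~L. Ong. Decidable models of recursive asynchronous concurrency. arXiv:1410.8852, 2014.
\bibitem{Mayr} R.~Mayr. Undecidable problems in unreliable computations. \emph{Theor. Comput. Sci.}, 297, 2003.
\bibitem{Min} M.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
\bibitem{Ram} G.~Ramalingam. Context-sensitive synchronization-sensitive analysis is undecidable. \emph{ACM Trans. Program. Lang. Syst.}, 22(2), 2000.
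\bibitem{Sch} S.~Schmitz. Complexity hierarchies beyond elementary. \emph{ACM Trans. Comput. Theory}, 8(1), 2016.
\bibitem{SV} K.~Sen and M.~Viswanathan. Model checking multithreaded programs with asynchronous atomic methods. In \emph{CAV}, 2006.
\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Proof of Lemma~\ref{lem:rank}}

Call a word \emph{critical} if it is not free but all its proper prefixes are. Every word that is not free has a critical prefix.

\begin{lemma}\label{lem:crit}
A non-empty product of critical words is not sustainable.
\end{lemma}
\begin{proof}
Let $g=g'g''$ be critical, with $g''\ne\epsilon$. Then $g'$ is free, so by (F1) $g''$ is not. Every rotation of the product begins with such a suffix $g''$ of one of the factors. By (F1) again, the rotation is not free. \qed
\end{proof}

We claim that every non-empty $D\subseteq E$ contains an edge $e$ with the following property: for every path $e\pi e$ in $D$, the label of $e$ absorbs the label of $\pi$. The claim proves Lemma~\ref{lem:rank}. Indeed, choose such an edge for $D=E$, give it the highest rank, remove it, and repeat.

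Suppose that the claim fails for $D$. For each $e\in D$, with label $X_e$, choose a path $e\pi_e e$ in $D$ and a word $x_e\in L(X_e)$ that witness the failure of absorption. For a path $\pi$ in $D$, let $x_\pi$ be the concatenation of the words chosen for its edges.

Consider any factorisation $x_e=x'x''$ and put $y=x''x_{\pi_e}x'$. The word $x'yx''=x_e\,x_{\pi_e}\,x_e$ is derivable from the label of $e\pi_e e$. By the choice of $x_e$, the word $y$ is not free.

Form a finite graph $H$ by replacing each edge $e\in D$ with a path that spells $x_e$. If $x_e$ is empty, use a single edge labelled $\epsilon$. Keep only the vertices that lie on these paths. Every vertex of $H$ then corresponds to a factorisation of some $x_e$. By the previous paragraph it starts a walk whose label is not free, and hence a walk whose label is critical.

Follow such walks one after another until a starting vertex recurs. We obtain a closed walk whose label $z$ is a non-empty product of critical words. After rotation to an original vertex, this walk is the image of a non-empty closed path in $D$. Thus a rotation of $z$ belongs to $L(\beta)$ for a loop $\beta$ of $\Sh$, and $z$ is sustainable. This contradicts Lemma~\ref{lem:crit}. \qed

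\subsection{Proof of Lemma~\ref{lem:mono}}

Additional processes and messages can be left idle, and adding them to a bad configuration keeps it bad. It therefore suffices to treat one contraction. Let $c$ contain $\alpha X\gamma$ where $c'$ contains $\alpha X\beta X\gamma$. Fix a run from $c$ to a bad configuration $d$.

\emph{Case 1: the process does not finish $\alpha X$ during the run.} In $d$ it has the form $\delta\gamma$ with $\delta\ne\epsilon$. The same steps lead from $c'$ to the configuration that has $\delta\beta X\gamma$ in its place. These two processes have the same first frame. Since $q(\beta X\gamma)=q(\gamma)$, both or neither belong to $\Sh$. So the new configuration is bad.

\emph{Case 2: the process finishes $\alpha X$.} Let $x\in L(X)$ be the word that it performs for $X$. As $X$ absorbs $\beta$, we have $x=x'x''$ and $x'yx''\in L(X\beta X)$ for some free $y$.

From $c'$, copy the run, but let the process follow a leftmost derivation of $x'yx''$ from $X\beta X$ in place of the derivation of $x$. Perform the actions of $x'$ and $x''$ at their original points in the run. Perform $y$ in one burst, after $\alpha$ and $x'$ and before $x''$, by following a run that witnesses its freeness. Apart from the process itself, the burst uses only messages and processes that it creates. All remaining steps of the original run are therefore still enabled. The process arrives at $\gamma$ as before, and the run ends in $d$ together with some additional processes and messages. This configuration is bad. \qed

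\subsection{Proof of Lemma~\ref{lem:sim}}

Encode a message $m$ by the \emph{block} $\#\,m$. Encode a process in $\Sh$ with annotation $e_1\cdots e_n$ by the block
\[
\#\,(\vdash,e_1)\,(e_1,e_2)\cdots(e_{n-1},e_n)\,(e_n,\dashv).
\]
A \emph{code} of a configuration is the concatenation of its blocks in any order, followed by $\$$. The codes form a regular language.

Order the letters linearly so that $\$$ is the largest, $\#$ is the second largest, and $(e,f)<(e',f')$ whenever $e<e'$ in the ranking.

\begin{lemma}\label{lem:code}
If $u$ and $v$ are codes of $c$ and $c'$, and $u\sqsubseteq v$, then $c\preceq c'$.
\end{lemma}
\begin{proof}
Write $u=a_1\cdots a_\ell$ and $v=z_1a_1\cdots z_\ell a_\ell$ as in (P1). The gap $z_i$ contains no $\#$ unless $a_i\in\{\#,\$\}$. Hence each block of $u$ is matched inside a single block of $v$, and different blocks are matched inside different blocks. A message block is matched with an equal block.

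Consider a process block of $u$ with annotation $e_1\cdots e_n$, and put $e_0={\vdash}$ and $e_{n+1}={\dashv}$. Its first and last pairs are matched with the first and last pairs of a block of $v$. For $1\le i\le n$, consider the gap between the matches of $(e_{i-1},e_i)$ and $(e_i,e_{i+1})$. All pairs in it have first component at most $e_i$. If the gap is non-empty, its first pair has first component $e_i$, because consecutive pairs overlap.

The annotation encoded in the block of $v$ thus arises from $e_1\cdots e_n$ by replacing some of the $e_i$ with paths $e_i\pi e_i$, where all edges of $\pi$ are at most $e_i$. Contractions undo these replacements. Finally, delete the processes and messages whose blocks are unmatched. \qed
\end{proof}

The PCS $\mathcal P$ has one channel. If $X_0\notin\Sh$, it accepts at once. Otherwise it writes the code of the start configuration and proceeds in rounds. In each round it reads up to and including $\$$, and blocks unless the word read is a code of some configuration $c$. It chooses one of the following.
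\begin{itemize}
\item It checks that $c$ covers the labels, and accepts at the end of the round.
\item It guesses a step $c\to d$. If the step creates a process outside $\Sh$, it accepts at the end of the round. Otherwise it writes a code of $d$ while reading, and writes the new $\$$ after reading the old one.
\end{itemize}
Finite control suffices. A step rewrites a bounded prefix of one annotation or removes a terminated process, deletes at most one message, and adds at most one block. Membership of the rewritten process in $\Sh$ is determined by the step and the state stored in its first edge.

For (a), take a run of $\G$ up to its first bad configuration. The PCS follows it without superseding, and accepts.

For (b), note that the channel never holds two copies of $\$$, so this letter is never superseded. The word read in a round is therefore $\sqsubseteq$ the code most recently completed. By Lemma~\ref{lem:code}, an accepting run yields a sequence
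\[
(X_0\lhd\emptyset)=d_0\succeq c_0\to d_1\succeq c_1\to\cdots
\]
that ends in a bad configuration. Apply Lemma~\ref{lem:mono} backwards along this sequence. It shows that $d_0$ can reach a bad configuration. \qed

\subsection{Completion of the Proof}

By Lemma~\ref{lem:rank}, sustainable stacks are absorbing. Suppose first that we are given an automaton for a shape of $\G$ that admits an absorbing ranking. (For a sustainable shape, any automaton will do after reversal and determinisation.) No reachable process lies outside the shape, so the instance is positive exactly when a bad configuration is reachable. By Lemma~\ref{lem:sim}, this holds if and only if $\mathcal P$ can accept for \emph{every} ranking. We thus have elementarily many PCS instances of elementary size, and (P2) gives membership in $\Fe$.

If no automaton is given, run two searches in parallel. The first looks for a covering run of $\G$. The second enumerates all automata and rankings, decides by (P2) whether $\mathcal P$ can accept, and answers no if it cannot. This answer is correct by Lemma~\ref{lem:sim}(a). On a negative instance with absorbing stacks, the second search succeeds by Lemma~\ref{lem:sim}(b). \qed

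\section{Proof of Theorem~\ref{thm:hard}}\label{app:hard}

For a word $x$ of sends and receives, let $\overline x$ be obtained by exchanging $\snd m$ and $\rcv m$ for every $m$. The processes $x$ and $\overline x$ can run to completion together, by performing corresponding actions in pairs with the send first.

Take a PCS with alphabet $\{1,\dots,d\}$. We simulate it by a finite-state \emph{controller}, described by right-linear rules, and two \emph{stack processes}, In and Out, for each channel. The controller spawns these at the start.

\subsection{The Stack Processes}

Each stack process has its own copies of the non-terminals and messages below, and starts as $Z$. Put $\loan m:=\snd m\,\rcv m$ and $[p]:=(\rcv a)^p(\snd a)^p$. For $1\le p\le d$, the rules are
\[
Z\to P\;\snd{done}\;Z,\qquad
P\to\rcv{push}_p\;\snd{ack}\;P\,F_p\;\mid\;\rcv{go},\qquad
F_p\to f_p,
\]
where $f_p:=\loan s\,[p]\,\loan{r_p}$ for Out and $f_p:=\loan{r_p}\,[p]\,\loan s$ for In.

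The controller has four operations on a stack process:
\begin{center}
\begin{tabular}{l@{\qquad}l}
\emph{push $p$}: $\snd{push}_p\,\rcv{ack}$ & \emph{open}: $\snd{go}$\\
\emph{pop $p$}: $\overline{f_p}$ & \emph{close}: $\rcv{done}$
\end{tabular}
\end{center}
It pops only between an open and the next close, and pushes only at other times. Say that a frame $F_p$ \emph{passes} when it performs its last $\rcv a$.

\begin{lemma}\label{lem:pop}
Suppose that a stack process is opened with frames $F_{p_1}\cdots F_{p_n}$, and that the controller then completes pops of $q_1,\dots,q_t$. The priorities of the frames that have passed form a word $b_1\cdots b_t$. Here $b_j=z_jq_j$ for Out and $b_j=q_jz_j$ for In, and all letters of $z_j$ are at most $q_j$.

If the controller now completes a close, then all frames have passed and none of the messages $a,s,r_p$ remains. Conversely, the controller can pop $p_1,\dots,p_n$ and then close.
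\end{lemma}
\begin{proof}
Every message $a$ is lent by the controller. It has lent at most $q_j$ of them during the factor $\overline{[q_j]}$ of the $j$th pop, and none outside these factors. A frame $F_p$ holds $p\ge1$ of them when it passes. So it passes during some $\overline{[q_j]}$ with $p\le q_j$. Let $b_j$ list the priorities of the frames that pass during this factor.

The messages $s$ and $r_p$ are lent by the stack process. Whenever the controller receives such a message $m$, the stack process is therefore in the middle of a factor $\loan m$.

For Out, the $j$th pop first finds the process at the start of a frame that has not passed. It later finds the process at the end of this or a subsequent frame, whose priority is $q_j$. Hence $b_j$ is non-empty and ends with $q_j$. For In, it first finds the process at the start of a frame of priority $q_j$, and later at the end of this or a subsequent frame. Hence $b_j$ begins with $q_j$.

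The message $\mathit{done}$ is sent only after all frames have finished. When the controller receives it, both parties have returned everything that they borrowed. For the converse, run $f_{p_i}$ and $\overline{f_{p_i}}$ together for each $i$. \qed
\end{proof}

\subsection{The Simulation}

The controller first opens every Out process. Between operations on a channel, Out is open and In is closed. The \emph{content} is the word of priorities of the unpassed frames of Out from top to bottom, followed by those of In from bottom to top. We use the following routines.
\begin{itemize}
\item \emph{Write $p$}: push $p$ on In.
\item \emph{Refill}: close Out and open In. Any number of times, pop some $q$ from In and push $q$ on Out. Close In and open Out.
\item \emph{Fetch $p$}: optionally refill, then pop $p$ from Out.
\item \emph{Read $p$}: fetch any number of letters that are at most $p$, then fetch $p$.
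\end{itemize}
The controller follows the transitions of the PCS using write and read. It exposes a label $l$ on reaching the target state.

Suppose that $l$ is covered. By Lemma~\ref{lem:pop}, a refill replaces each block $q\,z$ of In, listed from top to bottom, by $q$. In the content this block appears in reverse order, so the replacement consists of superseding steps. A pop of $p$ from Out removes a prefix $z\,p$ of the content, with all letters of $z$ at most $p$. During a read, the letters fetched so far followed by the content thus change only by superseding steps. The whole routine amounts to superseding steps followed by a read of $p$. Hence the PCS reaches its target.

Conversely, take a run of the PCS. Let every pop remove exactly one frame, and refill whenever a fetch finds Out empty. We maintain the invariant $u\sqsubseteq v$, where $u$ is the word on the PCS channel and $v$ is the content. Writes and superseding steps preserve it. If $u=pu'$, then (P1) gives $v=zpv'$ with $u'\sqsubseteq v'$ and all letters of $z$ at most $p$. The read routine can remove $zp$, which restores the invariant. So $l$ is covered.

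It remains to give the shape. Let $\Delta$ be the finite set of single non-terminals and suffixes of right-hand sides. Take the union of $\Delta$ and, for each stack process, the language $\Delta\,\{F_1,\dots,F_d\}^*\,\snd{done}\,Z$. The system has this shape. Each loop is a product of frames $F_p$ of one stack process, and derives a single word $f_{p_1}\cdots f_{p_n}$. Rotate this word to begin in the middle of a factor $[p]$ with $p$ maximal. The result is free, so the shape is sustainable.

The construction is elementary, and (P2) gives hardness. Theorem~\ref{thm:main} gives the upper bound. \qed

\section{Proof of Theorem~\ref{thm:dich}}

\subsection{Direction: $\Leftarrow$}

By (F2), if $x^\flat$ is sustainable then so is $x$. If all words of $\Pol$ are sustainable, then $\Pol$-shaped systems have sustainable stacks, and Theorem~\ref{thm:main} applies.

\subsection{Direction: $\Rightarrow$}

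Let $w$ be an unsustainable word of sends and receives.

\begin{lemma}\label{lem:pace}
If $w^n\parallel\overline w^{\,t}\lhd\emptyset$ has a run in which the first process terminates, then $t\ge n$.
\end{lemma}
\begin{proof}
No rotation of $w$ is free. The infinite word $www\cdots$ therefore factors as $g_1g_2\cdots$, where each $g_k$ is critical and has length at most $|w|$. Put $p_k=|g_1\cdots g_k|$. We show by induction on $k$ that, once the first process has performed $p_k$ actions, the second has performed at least $p_k$. This is trivial for $k=0$.

Suppose that the first process has just performed $p_{k+1}$ actions, and that the second has performed $j$, where $p_k\le j<p_{k+1}$. Write $g_{k+1}=g'g''$ with $|g'|=j-p_k$. The first $j$ actions of the two processes cancel. So, for each $m$, the buffer holds as many copies of $m$ as the number of $\snd m$ minus the number of $\rcv m$ in $g''$. By (F2), this difference is negative in $g_{k+1}$ for some $m$, and it is non-negative in the free word $g'$. It is therefore negative in $g''$, which is impossible.

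Take the largest $k$ with $p_k\le n|w|$. Then $t|w|\ge p_k>(n-1)|w|$, so $t\ge n$. \qed
\end{proof}

We reduce from the halting problem for two-counter machines started with zero counters~\cite{Min}. All messages named below are chosen not to occur in $w$. For $i=1,2$, a counter process starts as $Z_i$, with rules
\[
Z_i\to P_i\;\snd{ack}\;Z_i,\qquad
P_i\to\rcv{inc}_i\;\snd{ack}\;P_i\,W\;\mid\;\rcv{test}_i,\qquad
W\to w.
\]
A finite-state controller spawns these two processes and follows the machine, guessing the outcome of each test. It exposes a label on halting. Its operations on counter $i$ are
\begin{center}
\begin{tabular}{l@{\qquad}l}
increment: & $\snd{inc}_i\;\rcv{ack}\;\snd{val}_i$\\
decrement: & $\rcv{val}_i\;\snd{used}_i$\\
zero test: & $\snd{test}_i\;(\rcv{used}_i\;\overline w)^*\;\rcv{ack}$.
\end{tabular}
\end{center}

Between operations, the following invariant holds. The buffer contains only $v_i$ copies of $\mathit{val}_i$ and $u_i$ copies of $\mathit{used}_i$, for $i=1,2$. The number $v_i$ is the value of counter $i$. Up to rule applications, counter process $i$ is $P_i\,W^{v_i+u_i}\,\snd{ack}\,Z_i$.

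Increments and decrements clearly preserve the invariant, and a decrement can be completed exactly when $v_i>0$.

Suppose that a zero test is completed after $t$ iterations, so $t\le u_i$. The counter process has then performed $w^{v_i+u_i}$ against $\overline w^{\,t}$, and nothing else uses the messages of $w$. Lemma~\ref{lem:pace} gives $t\ge v_i+u_i$. Hence $v_i=0$ and $t=u_i$. All messages of $w$ cancel and all copies of $\mathit{used}_i$ are consumed, so the invariant is restored. Conversely, if $v_i=0$, then the test can be completed by running $w$ and $\overline w$ together $u_i$ times.

The label is thus coverable if and only if the machine halts. With $\Delta$ defined as in Appendix~\ref{app:hard}, the system has the shape $\Delta\cup\Delta\,W^*\,\snd{ack}\,\{Z_1,Z_2\}$. Its loops are powers of $W$, and they derive only powers of $w$. In particular, the system is $\Pol$-shaped for every policy that contains $w$. \qed

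\section{Proofs of Propositions~\ref{prop:comm}, \ref{prop:syn} and~\ref{prop:limits}}

\subsection{Proof of Proposition~\ref{prop:comm}}

We use two properties of the commutative frames of an APCPS. They include exactly those actions that are not receives, and the rules of commutative non-terminals contain only commutative frames. As noted in~\cite{KO13}, the shape constraint bounds the number of non-commutative frames in a reachable process.

Give each process a non-decreasing \emph{mode} in $\{0,1,2\}$. In mode $0$ it runs without swaps. In modes $1$ and $2$ it works through its commutative prefix and may skip frames. It may report one label, by passing from mode $1$ to mode $2$.

We compile the modes into the grammar by the usual triple construction. For each frame $X$ and each $i\le j$, introduce a non-terminal $X^{ij}$, meaning that $X$ is entered in mode $i$ and left in mode $j$. It has no rules if $i>0$ and $X$ is non-commutative. Subject to this, the rules are
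\begin{gather*}
A^{i_0i_r}\to X_1^{i_0i_1}\cdots X_r^{i_{r-1}i_r}\quad\text{for each rule }A\to X_1\cdots X_r,\\
(\snd m)^{ii}\to\snd m,\qquad(\rcv m)^{00}\to\rcv m,\qquad(\nu X)^{ii}\to\nu X^{\bullet},\qquad l^{ii}\to\epsilon,\\
X^{0j}\to X^{1j}\ \ (j\ge1),\qquad X^{ii}\to\epsilon\ \ (i\ge1),\qquad l^{12}\to\nu\hat l,\\
X^{\bullet}\to X^{0j},\qquad\hat l\to l.
\end{gather*}
The start symbol is $X_0^{\bullet}$. Every finite computation with modes is realised by a suitable choice of superscripts.

The APCPS can imitate any run of the new system. It leaves skipped frames and reported labels pending in the commutative prefix, and finally swaps each reported label to the front. Different reports come from different processes, so coverability transfers to the APCPS. The imitation also bounds the number of frames in a process that stem from non-commutative frames. No other frame can derive a receive, so the new system has shaped stacks.

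Conversely, consider a process in a covering run of the APCPS. It can act on a non-commutative frame only after finishing all commutative frames in front of it. The new process finishes these frames in mode $0$, by the same derivations, as soon as they reach the top. After its last step on a non-commutative frame, or from the start if there is no such step, the old process only expands part of its commutative prefix, performs some of the resulting actions, and possibly exposes a label. The new process does all this at once in modes $1$ and $2$. Sends and spawns occur no later than before, and receives can be performed at their original points. We obtain a covering run of the new system. \qed

\subsection{Proof of Proposition~\ref{prop:syn}}

Let $\Sh$ consist of the single non-terminals and of all words $\delta\beta_n\cdots\beta_1$, with $n\ge0$, for which there are non-terminals $A_0,\dots,A_n$ and rules $A_{i-1}\to\alpha_iA_i\beta_i$ such that $\delta$ is a suffix of a right-hand side of $A_n$. By induction on runs, every reachable process belongs to $\Sh$.

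This language is accepted by a finite automaton with a path labelled $\beta'$ from $B$ to $A$ for each rule $A\to\alpha'B\beta'$, together with an acyclic initial part. The label of any cycle is a rotation of a word $\beta$ such that some $A$ derives $\alpha A\beta$ in one or more steps. If $\gamma$ is a loop of $\Sh$, then by the pigeonhole principle some power $\gamma^m$ labels a cycle. For $x\in L(\gamma)$, the word $x^m$ is thus a rotation of a word in such an $L(\beta)$. By (F3), $x$ is sustainable. \qed

\subsection{Proof of Proposition~\ref{prop:limits}}

Use the pair In, Out of Appendix~\ref{app:hard} with $d=1$, and regard its content as a number. A write adds one and a fetch subtracts one. Fetches and refills may lose further units, but need not. By Lemma~\ref{lem:pop}, a refill with no pops can be completed only if the content is zero, and it can be completed in that case. Two such pairs therefore simulate a two-counter machine with lossy counters. We may assume that the machine halts only after testing both counters for zero.

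Let $N$ be the number of increments minus the number of decrements performed by the controller. On halting, $N$ is the total number of units lost. So the machine halts if and only if the controller has a halting run that ends with $N=0$.

For (i), the controller sends a fresh message $t$ at each increment and receives one at each decrement. On halting, it closes both Out processes and terminates. The configuration that consists of the four stack processes $Z$ and an empty buffer is reachable exactly when the machine halts.

For (ii), keep $N$ in one unrestricted process that starts as $C$, with fresh messages and the rules
\[
C\to\rcv{up}\;\snd{ok}\;R\,C\;\mid\;\rcv{zero}\;l,\qquad
R\to\rcv{down}\;\snd{ok}\;\mid\;\rcv{up}\;\snd{ok}\;R\,R.
\]
The controller performs $\snd{up}\,\rcv{ok}$ at each increment, $\snd{down}\,\rcv{ok}$ at each decrement, and $\snd{zero}$ on halting. Between operations, the process is $R^NC$ up to rule applications. Hence $l$ is coverable exactly when the machine halts. \qed

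\end{document}
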